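# Modular Lattices and the Limits of Associative-Commutative Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Freese, Ježek and Nation asked whether every finitely generated variety of lattices has a finite convergent rewrite system modulo associativity and commutativity. We show that the answer is no: the variety generated by the five-element lattice $M_3$ has no such system. In fact, the variety of distributive lattices is the only variety of modular lattices that has one. This remains true if infinitely many rules are allowed, and if any further identities valid in all lattices are added to associativity and commutativity. The obstruction involves only four variables. For finitely generated varieties it disappears when new function symbols are permitted.

**Keywords:** Term Rewriting, Modular Lattices, Normal Forms, Completion

## 1. Introduction

When can the identities of a class of lattices be decided by rewriting terms to normal form? Commutativity cannot be oriented, so the usual approach is to rewrite modulo the associative and commutative laws, abbreviated AC. Distributive lattices are a standard example [Peterson and Stickel, 1981]. Writing $+$ for join and juxtaposition for meet, we have the following rules.

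$$x(y+z)\to xy+xz,\qquad x+xy\to x,\qquad x+x\to x,\qquad xx\to x \tag{1}$$

These rules terminate modulo AC, and two terms have the same normal form exactly when they are equal in all distributive lattices.

The variety of all lattices also has normal forms [Whitman, 1941], and they can be reached by an infinite terminating set of rules. Whether a finite set suffices is Problem 77 in the RTA list of open problems. The answer is no [Freese et al., 1993]. The final chapter of [Freese et al., 1995] takes up the same question for smaller varieties. One of the open problems of that book asks whether every variety generated by a finite lattice has a finite convergent AC system. Such a variety has a decidable equational theory and its finitely generated free lattices are finite, so it is a natural candidate.

Among modular varieties, one obstruction has long been available. The free modular lattice has an undecidable word problem on five generators [Freese, 1980], and even on four [Herrmann, 1983]. Hence the variety of all modular lattices has no finite convergent system. That argument does not exclude infinite systems, and it says nothing about a finitely generated variety.

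Here we answer the question of Freese, Ježek and Nation in the negative, and we determine exactly which modular varieties have convergent systems. The only one is the variety of distributive lattices. In particular there is no convergent AC system, finite or infinite, for the variety generated by $M_3$, for the variety generated by the subspace lattices over any field, or for the variety of all modular lattices.

The idea of the proof can be seen from the following three forms of the modular law.

$$x+y(x+z)=(x+y)(x+z) \tag{2}$$

$$x(y+xz)=xy+xz \tag{3}$$

$$(x+yw)(y+z)=x(y+z)+yw \tag{4}$$

A normal form inherits every symmetry of the element that it represents. We use this to show that (2) and (3) must both be oriented from left to right. Either orientation of (4) then produces a cycle. A rewrite system might try to escape by reducing both sides of (4) to some third term. We exclude this by showing that at least one side of (4) must be irreducible.

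Section 2 gives the terminology and the classical facts that we need. Section 3 states the main theorem, and Sections 4 and 5 prove it. Section 6 shows that the restriction to the two lattice operations is essential.

## 2. BASIC TERMINOLOGY

Except in Section 6, terms are built from variables by join and meet. We identify terms that are equal modulo AC. Thus a term is a variable, a *join*, or a *meet*. A join has the form $t_1+\cdots+t_k$, where $k\ge2$ and none of the *joinands* $t_i$ is a join. Meets and their *meetands* are defined dually. A *part* of $t$ is a subterm of some term AC-equal to $t$. For example, $x+z$ is a proper part of $x+y+z$.

**Definition 1.** Let $E$ be a set of identities that contains AC and is valid in all lattices. Let $R$ be a set of rules $\ell\to r$, not necessarily finite. We write $s\to t$ if $s=_E C[\ell\sigma]$ and $t=_E C[r\sigma]$ for some rule $\ell\to r$, context $C$, and substitution $\sigma$. We write $\to^+$ for the transitive closure of $\to$, and $s\to^*t$ if $s=_Et$ or $s\to^+t$.

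These relations are closed under contexts and substitutions. Taking $E$ to be AC gives ordinary AC rewriting.

**Definition 2.** A term $t$ is *normal* if there is no $u$ with $t\to u$. Terms $s$ and $t$ are *joinable* if $s\to^*u$ and $t\to^*u$ for some $u$. The system *terminates* if there is no infinite sequence $t_0\to t_1\to\cdots$. It is *convergent for a variety $V$* if it terminates, its rules are valid in $V$, and any two terms equal in $V$ are joinable.

We write $s\le t$ if this inequality holds in all lattices, that is, in the free lattice. The following facts are due to Whitman. Proofs can also be found in Chapter I of [Freese et al., 1995].

**Lemma 1:** [Whitman, 1941]

1. If $s_1\cdots s_m\le t_1+\cdots+t_n$, then either $s_i\le t_1+\cdots+t_n$ for some $i$, or $s_1\cdots s_m\le t_j$ for some $j$.
2. Each element $t$ of a free lattice is the join of a unique finite antichain with the following property: whenever $t=t_1+\cdots+t_n$ in the free lattice, each member of the antichain lies below some $t_j$.

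The members of this antichain are the *canonical joinands* of $t$. By uniqueness, an automorphism that fixes $t$ permutes them.

The lattice $M_3$ consists of $0$, $1$, and three pairwise incomparable atoms $a,b,c$. Every modular lattice that is not distributive contains a copy of $M_3$ [Birkhoff, 1967].

**Definition 3.** A term is *ternary* if its variables are among $x,y,z$. For a ternary term $t$, let $h(t)$ be its value in $M_3$ when $x,y,z$ are assigned $a,b,c$ respectively. Define sets of variables $L(t)$ and $U(t)$ by $L(v)=U(v)=\{v\}$ for a variable $v$, and

$$\begin{aligned}
L(s+t)&=L(s)\cup L(t), & L(st)&=L(s)\cap L(t),\\
U(s+t)&=U(s)\cap U(t), & U(st)&=U(s)\cup U(t).
\end{aligned}$$

The *type* of $t$ is the triple $(L(t),U(t),h(t))$.

The sets $L(t)$ and $U(t)$ record the values of $t$ under the six nonconstant assignments in the two-element lattice. Note that $s\le t$ implies $L(s)\subseteq L(t)$ and $h(s)\le h(t)$.

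By induction on $t$, every variable in $L(t)$ lies below $t$, and every variable in $U(t)$ lies above $t$. This gives three restrictions on types, which we use without further comment.

- If $h(t)=1$, then $U(t)=\emptyset$.
- If $h(t)=0$, then $L(t)=\emptyset$.
- If $h(t)=a$, then $L(t)$ and $U(t)$ are subsets of $\{x\}$, and similarly for $b$ and $c$.

So there are $8+8+3\cdot4=28$ possible types. Dedekind showed that the free modular lattice on three generators has 28 elements and is a subdirect product of $M_3$ and six two-element lattices. We need his theorem in the following form.

**Lemma 2:** [Dedekind, 1900] For ternary terms $s$ and $t$ the following conditions are equivalent: $s=t$ is an identity of all modular lattices; $s=t$ is an identity of $M_3$; $s$ and $t$ have the same type.

We write $s\equiv t$, and call the terms *equivalent*, when these conditions hold. The following table lists some types that will be needed. The right half is the dual of the left half.

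| Term | Type | Term | Type |
|---|---|---|---|
| $x+y$ | $(\{x,y\},\emptyset,1)$ | $xy$ | $(\emptyset,\{x,y\},0)$ |
| $(x+y)(x+z)$ | $(\{x\},\emptyset,1)$ | $xy+xz$ | $(\emptyset,\{x\},0)$ |
| $(x+y)(x+z)(y+z)$ | $(\emptyset,\emptyset,1)$ | $xy+xz+yz$ | $(\emptyset,\emptyset,0)$ |
| $x(y+z)$ | $(\emptyset,\{x\},a)$ | $x+yz$ | $(\{x\},\emptyset,a)$ |
| $x(y+z)+yz$ | $(\emptyset,\emptyset,a)$ | $(x+yz)(y+z)$ | $(\emptyset,\emptyset,a)$ |

## 3. CHARACTERIZING THE MODULAR VARIETIES WITH CONVERGENT SYSTEMS

The main theorem assumes considerably less than convergence.

**Theorem 1:** (Nontermination Theorem) Let $E$ and $R$ be as in Definition 1. Suppose that

1. every rule of $R$ is valid in $M_3$;
2. any two equivalent ternary terms are joinable; and
3. the two sides of (4) are joinable.

Then the system does not terminate.

We first derive the results announced in the introduction.

**Corollary 1:** A variety of modular lattices has a convergent AC system, finite or infinite, if and only if it is the variety of distributive lattices. In particular, the variety generated by $M_3$ has none.

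**Proof:** The distributive lattices have the system (1). The trivial variety has no convergent system, since distinct variables are distinct normal terms of any terminating AC system. Every other modular variety contains $M_3$ and satisfies all identities of modular lattices. A convergent system for it would satisfy the three hypotheses of Theorem 1 and would terminate. ❑

The next corollary says that no choice of ordering can repair the situation. A *reduction order* is a well-founded strict partial order on terms modulo AC that is closed under contexts and substitutions.

**Corollary 2:** Let $V$ be a nondistributive variety of modular lattices. For every reduction order, some equivalence class of terms under equality in $V$ has no least member.

**Proof:** Otherwise, the rules that send every other member of each class to its least member would form a convergent AC system for $V$. ❑

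From here to the end of Section 5 we assume, for a contradiction, that $E$ and $R$ satisfy the hypotheses of Theorem 1 and that the system terminates.

These assumptions are preserved when join and meet are interchanged, because the dual of (4) is again (4) after exchanging its sides and the variables $z$ and $w$. We may therefore use the dual of each lemma. We may also permute $x,y,z$ in any lemma.

Equations (2), (3) and (4) all fail in the five-element nonmodular lattice, so none of them follows from $E$. In particular $R$ is not empty.

**Lemma 3:** (Irredundancy Lemma)

1. If $s\to^*t$, then every variable of $t$ occurs in $s$.
2. Every ternary term is equivalent to a normal ternary term. If $s\equiv t$ and $t$ is normal, then $s\to^*t$. If $s$ is also normal, then $s=_Et$.
3. Every part of a normal term is normal. If an instance of $t$ is normal, then $t$ is normal.
4. No normal ternary term is equivalent to one of its proper parts.

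**Proof:** Fix a rule $\ell\to r$ of $R$. Termination excludes every reduction of the form $s\to^+C[s]$, since it could be repeated indefinitely.

For item 1, suppose that $v$ occurs in $t$ but not in $s$. Substituting $s+\ell$ for $v$ gives $s\to^*C[s+\ell]\to C[s+r]$ for some context $C$. This is a reduction of the excluded form.

For item 2, reduce a given ternary term to a normal term. The result is ternary by item 1, and it is equivalent to the given term by hypothesis 1 and Lemma 2. The other two assertions follow from hypothesis 2.

Item 3 holds because $\to$ is closed under contexts and substitutions.

For item 4, suppose that $t=C[s]$ is normal, $s$ is a proper part, and $s\equiv t$. By items 2 and 3 we have $s=_EC[s]$. Some variable $v$ occurs in the context $C$. Let $\sigma$ replace $v$ by $\ell$. Then $s\sigma=_E(C\sigma)[s\sigma]$. Rewriting an occurrence of $\ell$ in $C\sigma$ gives $s\sigma\to C'[s\sigma]$, again of the excluded form. ❑

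We refer to item 4 as *irredundancy*.

## 4. NORMAL FORMS FORCED BY SYMMETRY

In this section we determine the normal terms of several types. We begin with the simplest ones.

**Lemma 4:** The only normal term equivalent to $x$ is $x$. The only normal term equivalent to $x+y$ is $x+y$.

**Proof:** A term equivalent to $x$ contains $x$, so the first assertion follows from irredundancy.

Let $t\equiv x+y$ be normal. Then $x+y\to^*t$, so $t$ contains only the variables $x$ and $y$. Each part of $t$ is therefore equivalent to one of $x$, $y$, $xy$ and $x+y$. If $t$ were a meet, all its meetands would be equivalent to $t$. So $t$ is a join. No joinand is equivalent to $t$, so one is equivalent to $x$ and another to $y$. These two joinands are $x$ and $y$ themselves, and by irredundancy there are no others. ❑

The next lemma is where symmetry enters.

**Lemma 5:** (Symmetry Lemma) The only normal term of type $(\emptyset,\emptyset,1)$ is $(x+y)(x+z)(y+z)$.

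**Proof:** Let $t$ be a normal term of this type, and let $\pi$ be a permutation of $x,y,z$. The term $\pi t$ is normal, and it is equivalent to $t$ because $(x+y)(x+z)(y+z)$ is symmetric. Hence $\pi t=_Et$. So, as an element of the free lattice, $t$ is fixed by every such permutation. It is not a variable, since $h(t)=1$.

Suppose that $t$ is a join. Every joinand $u$ has $L(u)=\emptyset$. Consequently any joinand, or join of joinands, with $h$-value $1$ is equivalent to $t$. By irredundancy no single joinand has value $1$. Two joinands must then have distinct atoms as their values, and by irredundancy these are the only joinands.

By Lemma 1, every canonical joinand of $t$ lies below one of these two. So no canonical joinand has the value $1$ or the third atom. But the set of values of the canonical joinands is invariant under all permutations of $a,b,c$. All these values are therefore $0$, contradicting $h(t)=1$.

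Thus $t$ is a meet $t_1\cdots t_k$. Each $t_i$ has value $1$ and so is a join. The sets $L(t_i)$ have empty intersection, and by irredundancy no nonempty proper subfamily has empty intersection. Each $L(t_i)$ therefore omits a variable that belongs to all the others. Hence either $k=2$, or $k=3$ and the sets $L(t_i)$ are the three two-element subsets of $\{x,y,z\}$. In the latter case Lemma 4 gives the conclusion.

It remains to exclude $k=2$. In that case $L(t_1)$ and $L(t_2)$ are nonempty and disjoint, so one of them is a singleton. We may assume that $L(t_1)=\{x\}$. Let $\pi$ be a permutation with $\pi x\ne x$. Since $t$ is fixed by $\pi$, we have $t_1t_2\le\pi t_1$. As $\pi t_1$ is a join, Lemma 1 leaves three possibilities.

- *$t_1\le\pi t_1$.* This is impossible, since $L(t_1)=\{x\}$ and $L(\pi t_1)=\{\pi x\}$.
- *$t\le\pi u$ for some joinand $u$ of $t_1$.* Applying $\pi^{-1}$ gives $t\le u\le t_1$. Hence $h(u)=1$ and $L(u)\subseteq\{x\}$, so $u\equiv t$ or $u\equiv t_1$. Both contradict irredundancy.
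- *$t_2\le\pi t_1$.* This gives $L(t_2)\subseteq\{\pi x\}$.

The third possibility must hold both when $\pi x=y$ and when $\pi x=z$. So $L(t_2)$ is empty, a contradiction. ❑

**Lemma 6:** The term $(x+y)(x+z)$ is normal. Every normal ternary term $t$ with $h(t)=1$ and $|L(t)|\le1$ is a meet.

**Proof:** There is a normal term of type $(\emptyset,\emptyset,1)$ by Lemma 3. By Lemma 5 it has $(x+y)(x+z)$ as a part. This proves the first assertion.

Lemma 5 also gives the second assertion when $L(t)$ is empty. Otherwise we may assume $L(t)=\{x\}$. Then $t=_E(x+y)(x+z)$, so these two terms are equal in the free lattice. Neither $x+y$ nor $x+z$ lies below $t$, as comparison of their sets $L$ shows. If $t$ were a join, Lemma 1 would therefore place $t$ below one of its own joinands, contradicting irredundancy. Since $t$ is not a variable, it is a meet. ❑

Dually, $xy+xz$ is normal, and every normal ternary term $t$ with $h(t)=0$ and $|U(t)|\le1$ is a join. This leaves only two candidates for the last type in the table.

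**Lemma 7:** A normal term of type $(\emptyset,\emptyset,a)$ is either $x(y+z)+yz$ or $(x+yz)(y+z)$.

**Proof:** Let $t$ be such a term. It is not a variable. By duality it suffices to show that if $t$ is a join, then $t$ is $x(y+z)+yz$.

Every joinand of $t$ has an empty set $L$ and has value $0$ or $a$. Some joinand $u$ has value $a$. Since $u\not\equiv t$, its type is $(\emptyset,\{x\},a)$. Since $U(t)$ is empty, another joinand $v$ has $x\notin U(v)$. Then $u+v\equiv t$, so $t=u+v$ by irredundancy.

We first determine $v$. If $h(v)=a$ then $v\equiv t$, which is impossible. So $h(v)=0$ and $U(v)\subseteq\{y,z\}$. Being a joinand, $v$ is not a join. The dual of Lemma 6 gives $U(v)=\{y,z\}$, and the dual of Lemma 4 gives $v=yz$.

We next determine $u$. It is neither a variable nor a join, so it is a meet, and each meetand has value $a$ or $1$. Some meetand $p$ has $x\in U(p)$, and hence $h(p)=a$. Since $p\not\equiv u$, its type is $(\{x\},\{x\},a)$, so $p=x$ by Lemma 4. Since $L(u)$ is empty, another meetand $q$ has $x\notin L(q)$. Then $xq\equiv u$, so $u=xq$ by irredundancy.

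If $h(q)=a$, then $q$ has type $(\emptyset,\emptyset,a)$ or $(\emptyset,\{x\},a)$. It is then equivalent to $t$ or to $u$, contradicting irredundancy. So $h(q)=1$ and $L(q)\subseteq\{y,z\}$. Being a meetand, $q$ is not a meet. Lemma 6 gives $L(q)=\{y,z\}$, and Lemma 4 gives $q=y+z$. ❑

## 5. THE MODULAR LAW CANNOT BE ORIENTED

We now show that each of the two candidates in Lemma 7 leads to a cycle.

**Proof:** (Theorem 1) By Lemma 6 and its dual, the right sides of (2) and (3) are normal. By Lemma 3 the left sides reduce to them. Each reduction takes at least one step, because neither equation follows from $E$. Taking instances, we obtain the following for all terms $p,q,r$.

$$p+q(p+r)\;\to^+\;(p+q)(p+r) \tag{5}$$

$$p(q+pr)\;\to^+\;pq+pr \tag{6}$$

By Lemmas 3 and 7, one of $x(y+z)+yz$ and $(x+yz)(y+z)$ is normal. These terms are obtained from the two sides of (4) by substituting $z$ for $w$. By Lemma 3, one side of (4) is therefore normal. The two sides are joinable, so the other side reduces to it. There are two cases.

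First suppose that $(x+yw)(y+z)\to^*x(y+z)+yw$. Substitute $yw$ for $z$, and then apply (5) with $p=yw$, $q=x$ and $r=y$. This gives

$$(x+yw)(y+yw)\;\to^*\;x(y+yw)+yw\;\to^+\;(x+yw)(y+yw). \tag{7}$$

Now suppose that $x(y+z)+yw\to^*(x+yw)(y+z)$. Substitute $y+z$ for $w$, and then apply (6) with $p=y+z$, $q=x$ and $r=y$. This gives

$$x(y+z)+y(y+z)\;\to^*\;\bigl(x+y(y+z)\bigr)(y+z)\;\to^+\;x(y+z)+y(y+z). \tag{8}$$

Each of (7) and (8) is a nonempty cycle, contradicting termination. ❑ (Theorem 1)

## 6. REWRITING WITH AUXILIARY SYMBOLS

Section 4 depends on every normal form being a lattice term. Without that requirement the conclusion fails for every finitely generated variety. The construction is a routine extension of Hsiang's use of Boolean rings to normalize Boolean terms [Hsiang, 1985]. We include it to mark the scope of Theorem 1.

**Theorem 2:** For every finite lattice $K$ with at least two elements there is a finite terminating AC system, over a larger signature, in which every term has a unique normal form. Two lattice terms have the same normal form if and only if they are equal in $K$.

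**Proof:** Adding a new top to a nontrivial lattice gives a sublattice of its product with the two-element lattice, and so does not change the variety it generates. We may therefore assume that $|K|$ is a prime $p$. Identify the elements of $K$ with those of the field $\mathbb F_p$.

Introduce constants $0,1$ and AC symbols $\oplus,\otimes$ for the field operations. Every function on $\mathbb F_p$ is polynomial, so join and meet are represented by terms $P(x,y)$ and $Q(x,y)$ in the new symbols. Take the following rules, all valid under this interpretation.

$$\begin{gathered}
x+y\to P(x,y),\qquad xy\to Q(x,y),\\
x\otimes(y\oplus z)\to(x\otimes y)\oplus(x\otimes z),\\
x\oplus0\to x,\qquad x\otimes1\to x,\qquad x\otimes0\to0,\\
\underbrace{x\oplus\cdots\oplus x}_{p}\to0,\qquad
\underbrace{x\otimes\cdots\otimes x}_{p}\to x
\end{gathered}$$

To prove termination, interpret terms in the real interval $[2,\infty)$. Interpret both constants as $2$, the symbol $\oplus$ as $(m,n)\mapsto m+n+1$, and $\otimes$ as multiplication. Interpret both lattice operations as

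$$(m,n)\mapsto 2^{N\log_2m\,\log_2n}.$$

All these operations are associative and commutative. Increasing either argument by at least $1$ increases the result by at least $1$. The last operation is at least $\max(m,n)^N$, so for large $N$ it exceeds the polynomial interpretations of $P$ and $Q$ by at least $1$. Each of the other rules also lowers the interpretation by at least $1$. Hence every step lowers it by at least $1$, and the system terminates.

A normal term contains no lattice operation. It is either $0$ or a sum of monomials in which every exponent and every multiplicity is less than $p$. Distinct polynomials of this form define distinct functions on $\mathbb F_p$. So the normal form of a term is determined by, and determines, the function that the term defines. ❑

## 7. OPEN PROBLEMS

Our argument settles the modular varieties, but it uses Dedekind's theorem and does not apply to any nonmodular variety. Can a finitely generated variety that contains $M_3$ ever have a convergent AC system? We also leave open whether every variety generated by a finite lower bounded lattice, in the sense of [Freese et al., 1995], has a finite one.

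Equations (2), (3) and (4) preserve the number of occurrences of every symbol. Adding them to AC therefore keeps all equivalence classes finite, and Theorem 1 does not cover this choice of $E$. Does the variety generated by $M_3$ have a finite convergent system modulo this larger theory?
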